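\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ccR}{\mathfrak R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Optimal fractional Poincar\'e--Sobolev inequalities]{Optimal weighted fractional Poincar\'e--Sobolev inequalities in product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

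\begin{abstract}
We find all the exponents for which the fractional Poincar\'e--Sobolev inequality holds on products of cubes for every weight in the strong Muckenhoupt class $A_r$, $1\le r<\infty$. If $r\le p$ and $\frac1p-\frac1q=\frac{\delta}{nr}$, we prove that
\[
\Big(\frac1{w(R)}\int_R|f-f_R|^q\,w\Big)^{\frac1q}\le C\,q\,(1-\delta)^{\frac1p}\,[w]_{A_r}^{\frac1p}\,a(f,R),
\]
where $a(f,R)$ is the weighted Gagliardo seminorm taken along the factors of $R$. This answers a question of Cejas, Mosquera, P\'erez and Rela and removes the logarithmic loss from their exponent. The exponent $q$ above is not always the largest one, even for a single cube. The optimal one is obtained by replacing $nr$ with $nr-(n_*(r-1)-\delta p)_+$, where $n_*$ is the largest dimension of a factor. We find the best power of $1-\delta$ throughout this range. We also characterize the inequality, for each pair of $A_\infty$ weights, by an explicit testing condition.
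\end{abstract}

\maketitle

\section{Introduction and Background}

A fractional Poincar\'e--Sobolev inequality controls the oscillation of a function by a Gagliardo seminorm of order $\delta\in(0,1)$. Bourgain, Brezis and Mironescu \cite{BBM} discovered that its constant contains a factor $(1-\delta)^{1/p}$. The simplest case of their result is that, for every cube $Q\subset\R^k$ and $\frac12\le\tau<1$,
\begin{equation}\label{eq:BBM}
\fint_Q\fint_Q|u(x)-u(y)|\,dy\,dx\le c_k(1-\tau)\,\ell(Q)^\tau\fint_Q\int_Q\frac{|u(x)-u(y)|}{|x-y|^{k+\tau}}\,dy\,dx .
\end{equation}

We study weighted inequalities of this kind in $\R^n=\R^{n_1}\times\dots\times\R^{n_m}$, $m\ge1$. Let $\ccR$ be the family of rectangles $R=I_1\times\dots\times I_m$, where $I_i\subset\R^{n_i}$ is a cube with sides parallel to the axes. When all $n_i=1$ this family is denoted by $\cR$. A weight $w$ belongs to $A_r=A_{r,\ccR}$ if
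\[
[w]_{A_r}=\sup_{R\in\ccR}\Big(\fint_Rw\Big)\Big(\fint_Rw^{-\frac1{r-1}}\Big)^{r-1}<\infty,
\]
with the last factor read as $\|w^{-1}\|_{L^\infty(R)}$ when $r=1$. For $x=(x_1,\dots,x_m)$ and $y\in\R^{n_i}$, let $x^{i,y}$ be the point obtained by replacing $x_i$ with $y$. For $1\le p<\infty$ and $0<\delta<1$ we consider the functional
\begin{equation}\label{eq:a}
a(f,R)=\Big(\sum_{i=1}^m\frac{\ell(I_i)^{\delta p}}{w(R)}\int_R\int_{I_i}\frac{|f(x)-f(x^{i,y})|^p}{|x_i-y|^{n_i+\delta p}}\,dy\,w(x)\,dx\Big)^{\frac1p}.
\end{equation}

Cejas, Mosquera, P\'erez and Rela \cite[Theorem 2.20]{CMPR} proved, for $m=2$ and $w\in A_1$, that
\begin{equation}\label{eq:CMPR}
\|f-f_R\|_{L^q(R,\frac{w\,dx}{w(R)})}\le c\,(1-\delta)^{\frac1p}[w]_{A_1}^{\frac1p}\,a(f,R),\qquad \frac1p-\frac1q=\frac{\delta}{n(1+\log[w]_{A_1})},
\end{equation}
where $f_R=\fint_Rf$. They asked for an extension to $A_p$ weights. They also asked whether the factor $(1-\delta)^{1/p}$ can be inserted in their inequality for the family $\cR$ \cite[Remark 2.13]{CMPR}.

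Much more is now known for $m=1$. Weights in $A_1$ were treated in \cite{HMPV}, and weights in $A_p$ in \cite{MPW}. Claros \cite{Cl} obtained the sharp power $\frac1p$ of the weight constant for the gradient, and applied his method to fractional inequalities too. For $1\le r\le p<nr/\delta$, Claros, P\'erez and Zheng \cite[Corollary 1.19]{CPZ} reach the Lorentz space $L^{q,p}$ with
\begin{equation}\label{eq:natural}
\frac1p-\frac1q=\frac\delta{nr}
\end{equation}
and with the constant
\begin{equation}\label{eq:CPZ}
c_n\,q\,(1-\delta)^{\frac1p}\,[w]_{A_\infty}[w]_{A_p}^{\frac1p}[w]_{A_r}^{\frac{\delta}{nr}} .
\end{equation}
They show that \eqref{eq:natural} is sharp for some values of $p$ and $r$, and they extend their abstract self-improving theorem to rectangles. They also give a self-improvement that does not depend on $r$, which for these functionals leads to the exponent $p(1+\delta/n)$. Lorist and Wagenaar \cite{LW} prove two-weight inequalities under sufficient conditions of Muckenhoupt type. For the $L^q$ norm and $p>1$, their Corollary 5.4 lowers the power of $[w]_{A_\infty}$ in \eqref{eq:CPZ} to $1/p'$.

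In this paper we answer both questions from \cite{CMPR}, with the exponent \eqref{eq:natural} and a constant smaller than \eqref{eq:CPZ}. We then show that \eqref{eq:natural} is in general not the end of the range. The reason is that the weight in \eqref{eq:a} sits at only one of the two points being compared. A function concentrated where $w$ is small is still seen from distant points where $w$ is large. Taking this into account gives the optimal exponent for every class $A_r$, and a necessary and sufficient condition for each individual weight.

\section{Main results}

Throughout, $0<\delta<1$ and $1\le p\le q<\infty$, and we write
\[
\theta=\frac1p-\frac1q .
\]
Functions are real valued and measurable. We use the Lorentz quasinorm
\[
\|h\|_{L^{q,p}(\mu)}=\Big(p\int_0^\infty t^{p-1}\mu(\{|h|>t\})^{p/q}\,dt\Big)^{1/p},
\]
which dominates $\|h\|_{L^q(\mu)}$ by Minkowski's inequality. A \emph{median} of $f$ on $R$ is a number $c_R$ such that each of the sets $R\cap\{f>c_R\}$ and $R\cap\{f<c_R\}$ has Lebesgue measure at most $|R|/2$.

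\subsection{The inequality with the full gain}

\begin{theorem}\label{thm:gain}
Let $1\le r\le p$, $w\in A_r$ and $\theta\le\frac\delta{nr}$. If $R\in\ccR$ and $a(f,R)<\infty$, then $f\in L^1(R)$ and
\[
\|f-f_R\|_{L^{q,p}(R,\frac{w\,dx}{w(R)})}\le C\,q\,(1-\delta)^{\frac1p}\,[w]_{A_p}^{\frac1q}[w]_{A_r}^{\frac1p-\frac1q}\,a(f,R),
\]
where $C$ depends only on $n,p,r$. The product of the weight constants is at most $[w]_{A_r}^{1/p}$.
\end{theorem}

For $m=2$ and $r=1$ this is \eqref{eq:CMPR} without the logarithm, and $r=p$ is the extension asked for in \cite{CMPR}. The second question is answered by the next corollary, in which $e(R)=|R|^{1/n}/\diam R$ is the eccentricity.

\begin{corollary}\label{cor:rect}
Let $1\le r\le p$, $w\in A_{r,\cR}$ and $\theta\le\frac\delta{nr}$. Then, for every $R\in\cR$ and $f\in L^1(R)$,
\begin{multline*}
\|f-f_R\|_{L^{q,p}(R,\frac{w\,dx}{w(R)})}\\
\le C\,q\,(1-\delta)^{\frac1p}[w]_{A_{r,\cR}}^{\frac1p}\frac{(\diam R)^\delta}{e(R)^{n/p}}\Big(\frac1{w(R)}\int_R\int_R\frac{|f(x)-f(y)|^p}{|x-y|^{n+\delta p}}\,dy\,w(x)\,dx\Big)^{\frac1p}.
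\end{multline*}
\end{corollary}

\subsection{The optimal Sobolev exponent}
For $1\le r<\infty$ define
\[
n_*=\max_in_i,\qquad d=n_*+(n-n_*)r,\qquad D=\min\{nr,\ d+\delta p\}.
\]
Thus $D=nr-(n_*(r-1)-\delta p)_+$. The following is our main theorem. It assumes no relation between $r$ and $p$.

\begin{theorem}\label{thm:main}
Let $1\le r<\infty$, $w\in A_r$ and
\begin{equation}\label{eq:range}
\frac1p-\frac1q\le\frac\delta D .
\end{equation}
Then, for every $R\in\ccR$, every $f$ and every median $c_R$ of $f$ on $R$,
\begin{equation}\label{eq:main}
\|f-c_R\|_{L^{q,p}(R,\frac{w\,dx}{w(R)})}\le C\,q\,(1-\delta)^\beta\,[w]_{A_r}^{\frac1p}\,a(f,R),
\end{equation}
where $C$ depends only on $n,p,r$, and
\[
\beta=\begin{cases}
\dfrac1p&\text{if } r\le p \text{ and } nr\theta\le\delta,\\[2mm]
\dfrac1p-\dfrac{nr\theta-\delta}{n_*(r-1)-\delta p}&\text{if } r\le p\text{ and } nr\theta>\delta,\\[3mm]
0&\text{if } r>p.
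\end{cases}
\]
If $r\le p$ and $a(f,R)<\infty$, then $c_R$ may be replaced by $f_R$.
\end{theorem}

In the second case \eqref{eq:range} forces $D<nr$. The denominator is then positive, and $\beta$ decreases from $1/p$ to the value $1/q$ at the endpoint $q=p(1+\delta p/d)$. For example, for $A_2$ weights on a cube of $\R^3$ and $p=2$, the exponent \eqref{eq:natural} is $6/(3-\delta)$. Theorem \ref{thm:main} reaches $2+4\delta/3$, which is larger for every $\delta\in(0,1)$.

\subsection{A characterization for individual weights}\label{sec:char}
A translation and a dilation in each factor preserve \eqref{eq:a} and the constants $[w]_{A_r}$. We may therefore work on $R=[0,1)^n$. Let $\cD$ be the family of its dyadic subcubes $P=P_1\times\dots\times P_m$. For $P\subseteq P'$ in $\cD$, define $U_0(P,P')=P$ and the tubes
\[
U_i(P,P')=P_1\times\dots\times P_{i-1}\times P_i'\times P_{i+1}\times\dots\times P_m,\qquad 1\le i\le m .
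\]
Set
\begin{equation}\label{eq:Gamma}
\Gamma(P)=\frac{w(P)}{(1-\delta)\,\ell(P)^{\delta p}}+\sum_{\substack{P'\in\cD\\P'\supseteq P}}\frac{|P|}{\ell(P')^{\delta p}}\sum_{i=0}^m\fint_{U_i(P,P')}w .
\end{equation}
Given a second weight $v$, let $\cC(v,w)\in[0,\infty]$ be the least constant such that
\[
\inf_{c\in\R}\|f-c\|_{L^q(R,\frac{v\,dx}{v(R)})}\le\cC(v,w)\,a(f,R)\qquad\text{whenever } a(f,R)<\infty .
\]

\begin{theorem}\label{thm:char}
Let $w\in A_r$ and $v\in A_t$, with $1\le r,t<\infty$ and $v(R)=w(R)=1$. Put
\[
\cB=\sup_{P\in\cD}\frac{v(P)^{1/q}}{\Gamma(P)^{1/p}} .
\]
Then $\cC(v,w)<\infty$ if and only if $\cB<\infty$. More precisely,
\[
C^{-1}\cB\le\cC(v,w)\le\begin{cases}C\,\cB&\text{if }r\le p,\\ C\,(1-\delta)^{-1/p}\,\cB&\text{if }r>p,\end{cases}
\]
where $C$ depends on $n,p,q,r,t,[w]_{A_r},[v]_{A_t}$, but not on $\delta$. The upper bounds also hold for the $L^{q,p}(v)$ norm.
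\end{theorem}

For $w\in A_p$ this determines the best constant up to factors that are uniform in $\delta\in(0,1)$.

\subsection{Sharpness}
We abbreviate $\cC(w)=\cC(w,w)$.

\begin{theorem}\label{thm:sharp}
Fix $p$, $q$ and $r$.
\begin{enumerate}
\item If \eqref{eq:range} fails, there is $w\in A_r$ with $\cC(w)=\infty$.
\item Suppose that \eqref{eq:range} holds for all $\delta$ close to $1$, and let $b>\lim_{\delta\to1}\beta$. Then there is $w\in A_r$ such that $(1-\delta)^{-b}\,\cC(w)\to\infty$ as $\delta\to1$.
\item Let $K\ge1$, and assume that $m\ge3$ or that $K\le(1-\delta)^{-1}$. Then there is $w$ with $[w]_{A_r}\le K$ and $\cC(w)\ge c_{n,p}(1-\delta)^{1/p}K^{1/p}$.
\item Let $m=2$, and fix $\delta$ with $\delta p<\min\{n_1,n_2\}$. If $b<1/p$, then $\cC(w)/[w]_{A_r}^{b}$ is unbounded over $w\in A_r$.
\end{enumerate}
\end{theorem}

Thus the range of $q$ and the power of $1-\delta$ in \eqref{eq:main} are optimal for every $m$. So is the power $1/p$ of $[w]_{A_r}$ in Theorem \ref{thm:gain}, among bounds with the factor $(1-\delta)^{1/p}$ that are uniform in $\delta$. If $\delta$ is frozen, that power remains optimal for $m\ge3$ and in case (4), whereas for $m=1$ it can be lowered (Remark \ref{rem:one}). We do not determine the least power for a frozen $\delta$ when $m=1$, or when $m=2$ and $\delta p\ge\min\{n_1,n_2\}$. We do not claim that the factor $q$ is optimal.

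\subsection{Outline}
Section \ref{sec:prelim} contains the starting inequalities. In Section \ref{sec:I} we prove Theorems \ref{thm:gain} and \ref{thm:main} and Corollary \ref{cor:rect}. Theorem \ref{thm:char} is proved in Section \ref{sec:II}, and Theorem \ref{thm:sharp} in Section \ref{sec:III}. The truncation argument is in Appendix \ref{sec:trunc}.

\section{Preliminaries}\label{sec:prelim}

From now on $R=[0,1)^n$. Except in Section \ref{sec:III}, we normalize $w(R)=1$. Unless otherwise stated, $C$ depends only on $n,p,r$. We write $\av{h}{t,E}=(\fint_E|h|^t)^{1/t}$ and
\[
K=[w]_{A_r},\qquad s=\frac pr,\qquad \sigma=\min\{1,s\},\qquad
\eps=\begin{cases}1-\delta&\text{if }r\le p,\\1&\text{if }r>p.\end{cases}
\]
We also set
\[
g(x)^p=\sum_{i=1}^m\int_{I_i}\frac{|f(x)-f(x^{i,y})|^p}{|x_i-y|^{n_i+\delta p}}\,dy,\qquad a=a(f)=a(f,R)=\|g\|_{L^p(R,w)} .
\]

\subsection{Weights}
H\"older's inequality and the $A_r$ condition give
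\begin{equation}\label{eq:A1}
\av{h}{s,S}^p\le\frac K{w(S)}\int_S|h|^pw,\qquad S\in\ccR .
\end{equation}
Applying this to $h\chi_E$ with $S=R$, we get
\begin{equation}\label{eq:A2}
\av{h}{s,E}^p\le K|E|^{-r}\int_E|h|^pw,\qquad E\subset R .
\end{equation}
We also need slices. Fix a product $Q=P_1\times\dots\times P_{i-1}$ of cubes. For almost every $z=(x_i,\dots,x_m)$, the weight $w(\cdot,z)$ satisfies the $A_r$ condition on $Q$ with constant $K$, and hence satisfies \eqref{eq:A1} on $Q$. To see this, apply the $A_r$ condition to $Q\times Q'$, let the cube $Q'$ shrink to $z$, and use the Lebesgue differentiation theorem.

\subsection{Medians and starting inequalities}
For each $P\in\cD$ choose any median $c_P$ of $f$ on $P$. Define
\[
\omega(P)=\av{f-c_P}{\sigma,P},\qquad h_P(x)^p=\sum_{i=1}^m\fint_{P_i}|f(x)-f(x^{i,y})|^p\,dy\quad(x\in P).
\]
For any $b\in\R$ we have $|f-b|\ge|c_P-b|$ on at least half of $P$. Therefore
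\begin{equation}\label{eq:med}
|c_P-b|\le2^{1/t}\av{f-b}{t,P},\qquad t>0 .
\end{equation}
It follows that
\begin{equation}\label{eq:med2}
\omega(P)\le C\av{f-b}{s,P}\quad(b\in\R),\qquad |c_{\widetilde P}-c_P|\le C\omega(P)\quad\text{for each child $\widetilde P$ of $P$}.
\end{equation}

In the next lemma we change one block of variables at a time, as in \cite{CMPR}. The passage from \eqref{eq:BBM} to $p>1$ by H\"older's inequality follows \cite[Section 5]{MPW}.

\begin{lemma}\label{lem:start}
For $x\in R$ and $P\in\cD$,
\begin{gather}
\sum_{P'\in\cD,\ P'\ni x}\ell(P')^{-\delta p}h_{P'}(x)^p\le Cg(x)^p,\label{eq:sum}\\
\av{f-c_P}{s,P}\le C\av{h_P}{s,P},\qquad \int_P|f-c_P|^pw\le CK\int_Ph_P^p\,w,\label{eq:poinc}\\
\omega(P)\le C\eps^{1/p}\,\ell(P)^\delta\av{g}{s,P}.\label{eq:start}
\end{gather}
\end{lemma}

\begin{proof}
If $x_i,y\in P'_i$, then $\ell(P')\ge|x_i-y|/\sqrt n$. The sum of $\ell(P')^{-n_i-\delta p}$ over all such $P'\ni x$ is geometric with ratio at most $1/2$, so it is at most $C|x_i-y|^{-n_i-\delta p}$. This proves \eqref{eq:sum}.

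Use \eqref{eq:med} with $b=f(x)$, and join $x$ to $y\in P$ through the points $(y_1,\dots,y_i,x_{i+1},\dots,x_m)$. Since $s\le p$, Jensen's inequality in the variable $y_i$ gives
\begin{equation}\label{eq:chain}
\begin{aligned}
|f(x)-c_P|^s&\le2\fint_P|f(x)-f(y)|^s\,dy\\
&\le C\sum_{i=1}^m\fint_{P_1\times\dots\times P_{i-1}}h_P(y_1,\dots,y_{i-1},x_i,\dots,x_m)^s\,dy_1\cdots dy_{i-1},
\end{aligned}
\end{equation}
where the term $i=1$ is $h_P(x)^s$. Averaging over $x\in P$ proves the first inequality in \eqref{eq:poinc}.

For the second, raise \eqref{eq:chain} to the power $r$. With $Q=P_1\times\dots\times P_{i-1}$ and $z=(x_i,\dots,x_m)$, the slice version of \eqref{eq:A1} bounds the $i$th term by
\[
K\,\frac{\int_Qh_P(\cdot,z)^p\,w(\cdot,z)}{\int_Qw(\cdot,z)} .
\]
Multiply by $w(x)$, and integrate first over $Q$ and then in $z$.

If $r>p$ or $\delta<3/4$, then $\eps\ge1/4$, and \eqref{eq:start} follows from \eqref{eq:sum} and \eqref{eq:poinc}. Assume now that $r\le p$ and $\delta\ge3/4$. Then $\sigma=1\le s$, and the same chain of points gives
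\[
\omega(P)\le3\fint_P\fint_P|f(x)-f(y)|\,dy\,dx\le3\sum_{i=1}^m\fint_P\fint_{P_i}|f(x)-f(x^{i,y})|\,dy\,dx .
\]
Apply \eqref{eq:BBM} on $P_i$, with the other variables fixed and $\tau=2\delta-1$. Since $\delta-\tau=1-\delta$, H\"older's inequality gives
\[
\int_{P_i}\frac{|f(x)-f(x^{i,y})|}{|x_i-y|^{n_i+\tau}}\,dy\le C(1-\delta)^{-1/p'}\ell(P)^{1-\delta}g(x).
\]
As $1-\tau=2(1-\delta)$, we obtain $\omega(P)\le C(1-\delta)^{1/p}\ell(P)^\delta\av g{1,P}$, and hence \eqref{eq:start}.
\end{proof}

The next lemma brings in the long-range part of the seminorm.

\begin{lemma}\label{lem:tube}
Let $P\subseteq P'$ be in $\cD$, let $1\le i\le m$, and let $U=U_i(P,P')$. For $x\in U$ put $H(x)^p=\fint_{P_i}|f(x)-f(x^{i,y})|^p\,dy$. Then, for every $b\in\R$,
\[
\av{f-b}{s,P}\le C\av H{s,U}+C\av{f-b}{s,U}.
\]
\end{lemma}

\begin{proof}
We have $\fint_P|f-b|^s=\fint_U\fint_{P_i}|f(x^{i,y})-b|^s\,dy\,dx$. Add and subtract $f(x)$, and use Jensen's inequality in $y$.
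\end{proof}

\section{Proofs Part I: the Poincar\'e--Sobolev inequalities}\label{sec:I}

Let $F_k=\sum_{\ell(P)=2^{-k}}c_P\chi_P$, so that $F_0=c_R$ on $R$. We bound $f-F_k$ in $L^p(w)$ and $F_k-c_R$ in $L^\infty$, and then optimize in $k$. This balancing of two scales is in the spirit of Hedberg \cite{He} and of its weighted use in \cite{Cl}. The estimate that leads beyond \eqref{eq:natural} is \eqref{eq:N2}.

\begin{proposition}\label{prop:approx}
If $a<\infty$, then for every $k\ge0$,
\begin{align}
\|f-F_k\|_{L^p(w)}^p&\le C\eps K\,2^{-k\delta p}\,a^p,\label{eq:J}\\
\|F_k-c_R\|_\infty^p&\le C\eps K\Big(\sum_{0\le j<k}2^{j(nr-\delta p)/p}\Big)^pa^p,\label{eq:N1}\\
\|F_k-c_R\|_\infty^p&\le CK\,2^{kd}\,a^p.\label{eq:N2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:poinc} and \eqref{eq:sum}, $\|f-F_k\|^p_{L^p(w)}\le CK2^{-k\delta p}a^p$. This proves \eqref{eq:J} when $\eps\ge1/2$, and it shows that $F_k\to f$ in $L^p(w)$. If $\eps<1/2$, then $\delta>1/2$. By \eqref{eq:med2}, \eqref{eq:start} and \eqref{eq:A1},
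\[
\|F_{j+1}-F_j\|_{L^p(w)}^p\le C\sum_{\ell(P)=2^{-j}}w(P)\,\omega(P)^p\le C\eps K2^{-j\delta p}a^p .
\]
Summing the norms over $j\ge k$ gives \eqref{eq:J}.

By \eqref{eq:start} and \eqref{eq:A2}, $\omega(P)^p\le C\eps K\ell(P)^{\delta p-nr}a^p$. Together with \eqref{eq:med2}, this gives \eqref{eq:N1}.

For \eqref{eq:N2}, let $\ell(P)=2^{-k}$ and choose $i$ with $n_i=n_*$. We apply Lemma \ref{lem:tube} with $P'=R$ and $b=c_R$. Since $H^p\le C|P_i|^{-1}g^p$, \eqref{eq:A2} gives
\[
\av H{s,U}^p\le CK|P_i|^{-1}|U|^{-r}a^p .
\]
Moreover, by \eqref{eq:poinc}, \eqref{eq:sum} and \eqref{eq:A1},
\[
\av{f-c_R}{s,U}^p\le|U|^{-r}\av{f-c_R}{s,R}^p\le C|U|^{-r}\av g{s,R}^p\le CK|U|^{-r}a^p .
\]
Since $|P_i||U|^r=2^{-kd}$, \eqref{eq:med} yields $|c_P-c_R|^p\le CK2^{kd}a^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $a=0$, then $f=c_R$ almost everywhere by \eqref{eq:J}, so we may assume that $0<a<\infty$. Write \eqref{eq:J} as
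\[
\|f-F_k\|^p_{L^p(w)}\le J\,2^{-k\delta p}a^p,\qquad J=C\eps K .
\]
If $q=p$, it suffices to take $k=0$. Let $q>p$ and put
\[
\kappa=\frac\delta\theta-\delta p=\frac{\delta p^2}{q-p}.
\]
Then $1+\delta p/\kappa=q/p$, and \eqref{eq:range} says that $\kappa\ge\min\{nr-\delta p,\,d\}$. We claim that
\begin{equation}\label{eq:B}
\|F_k-c_R\|_\infty^p\le B\,2^{k\kappa}a^p,\qquad B=Cq^p\eps^\nu K,
\end{equation}
where $\nu\in[0,1]$ is defined in the following two cases.

If $\kappa\ge nr-\delta p$, that is, $nr\theta\le\delta$, take $\nu=1$. In this case $\kappa=\frac pq(\kappa+\delta p)\ge\frac pq$. The sum in \eqref{eq:N1} is therefore at most
\[
\frac{2^{k\kappa/p}}{2^{\kappa/p}-1}\le\frac q{\log2}\,2^{k\kappa/p}.
\]
If $d\le\kappa<nr-\delta p$, define $\nu$ by $\kappa=\nu(nr-\delta p)+(1-\nu)d$. Since $nr-\delta p>1$, the right side of \eqref{eq:N1} is at most $C\eps K2^{k(nr-\delta p)}a^p$. Its geometric mean with \eqref{eq:N2}, with weights $\nu$ and $1-\nu$, gives \eqref{eq:B}.

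Given $\lambda>0$, put $T=\lambda^p/(Ba^p)$. Take $k=0$ if $T<1$. Otherwise take the largest $k$ with $2^{k\kappa}\le T$. In both cases $|F_k-c_R|\le\lambda$ and $2^{(k+1)\kappa}>T$. Hence $2^{-k\delta p}\le2^pT^{1-q/p}$, and Chebyshev's inequality gives
\[
w(\{|f-c_R|>2\lambda\})\le\lambda^{-p}\|f-F_k\|_{L^p(w)}^p\le2^pJB^{\frac qp-1}a^q\lambda^{-q}.
\]
This is a weak type estimate with constant $CJ^{1/q}B^\theta$, valid for every $f$ and every choice of medians. By Lemma \ref{lem:trunc},
\begin{equation}\label{eq:JB}
\|f-c_R\|_{L^{q,p}(w)}\le CJ^{1/q}B^\theta a\le Cq\,\eps^{\frac1p-(1-\nu)\theta}K^{1/p}a .
\end{equation}
In the second case, $\kappa\theta=\delta-\delta p\theta$ and $nr-d=n_*(r-1)$ give
\[
(1-\nu)\theta=\frac{(nr-\delta p-\kappa)\theta}{nr-\delta p-d}=\frac{nr\theta-\delta}{n_*(r-1)-\delta p}.
\]
So the power of $\eps$ in \eqref{eq:JB} equals $(1-\delta)^\beta$ in every case, and \eqref{eq:main} follows.

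Finally, let $r\le p$. By \eqref{eq:start} and \eqref{eq:A1},
\begin{equation}\label{eq:mean}
\fint_R|f-c_R|=\omega(R)\le C(1-\delta)^{1/p}K^{1/p}a .
\end{equation}
Thus $f$ is integrable, and since $\beta\le1/p$ we may replace $c_R$ by $f_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain}]
We have $w\in A_p$ and $[w]_{A_p}\le[w]_{A_r}$. The functions $F_k$ do not depend on $r$, so we may use \eqref{eq:J} and \eqref{eq:mean} with $r$ replaced by $p$. The preceding proof then applies with $J=C(1-\delta)[w]_{A_p}$ and $B=Cq^p(1-\delta)[w]_{A_r}$. The first inequality in \eqref{eq:JB} gives the result.
\end{proof}

\begin{remark}\label{rem:one}
If $m=1$, then \eqref{eq:chain} reads $|f-c_P|\le Ch_P$, so we may also take $J=C$. For a single cube, \eqref{eq:main} therefore holds as well with the constant $Cq\,[w]_{A_r}^{\theta}$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:rect}]
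Here $R\in\cR$ is arbitrary. Let $L$ be an affine map with diagonal linear part taking $[0,1)^n$ onto $R$. The $A_r$ constant of $w\circ L$ over cubes is at most $[w]_{A_{r,\cR}}$. Apply Theorem \ref{thm:gain} with $m=1$ to $f\circ L$ and $w\circ L$. Since $|Lx-Ly|\le(\diam R)|x-y|$, changing variables back produces in the $p$th power of the seminorm the factor
\[
\frac{(\diam R)^{n+\delta p}}{|R|}=\frac{(\diam R)^{\delta p}}{e(R)^n}.\qedhere
\]
\end{proof}

\section{Proofs Part II: the testing condition}\label{sec:II}

The main step is a discrete summation condition for the oscillations. We then conclude by a good-$\lambda$ argument of the type introduced in \cite{FPW}.

\begin{lemma}\label{lem:pack}
For every pairwise disjoint family $\cF\subset\cD$,
\[
\sum_{P\in\cF}\Gamma(P)\,\omega(P)^p\le C\,\frac{\eps}{1-\delta}\,K^2a^p .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:start} and \eqref{eq:A1}, $w(P)\ell(P)^{-\delta p}\omega(P)^p\le C\eps K\int_Pg^pw$. This controls the contribution of the first term of \eqref{eq:Gamma}.

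For the other terms, fix $P'\in\cD$ and let $P\in\cF$ be contained in $P'$. For $i=0$, \eqref{eq:med2} and \eqref{eq:A1} give
\[
w(P)\,\omega(P)^p\le CK\int_P|f-c_{P'}|^pw .
\]
For $i\ge1$ put $U=U_i(P,P')$. By \eqref{eq:med2}, Lemma \ref{lem:tube} and \eqref{eq:A1},
\[
w(U)\,\omega(P)^p\le CK\int_U\big(H^p+|f-c_{P'}|^p\big)w .
\]
Multiply by $|P|/|U|=|P_i|/|P_i'|$. For $x\in P'$ and $y\in P_i'$, we have $x^{i,y}\in P$ exactly when $x\in U$ and $y\in P_i$. Hence
\[
\omega(P)^p|P|\fint_Uw\le CK\int_{P'}\fint_{P_i'}\chi_P(x^{i,y})\Big(|f(x)-f(x^{i,y})|^p+|f(x)-c_{P'}|^p\Big)dy\,w(x)\,dx .
\]
The cubes of $\cF$ are disjoint. Summing over them and using \eqref{eq:poinc}, we get
\[
\sum_{P\in\cF,\ P\subseteq P'}\omega(P)^p|P|\sum_{i=0}^m\fint_{U_i(P,P')}w\le CK\int_{P'}\big(h_{P'}^p+|f-c_{P'}|^p\big)w\le CK^2\int_{P'}h_{P'}^p\,w .
\]
Multiply by $\ell(P')^{-\delta p}$, sum over all $P'\in\cD$, and apply \eqref{eq:sum}. Since $\eps\ge1-\delta$, the lemma follows.
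\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
In this proof the constants may depend on the parameters listed in the statement. We use the standard estimates
\begin{equation}\label{eq:Ainf}
C^{-1}\Big(\frac{|E|}{|P|}\Big)^t\le\frac{v(E)}{v(P)}\le C\Big(\frac{|E|}{|P|}\Big)^\alpha,\qquad E\subset P,
\end{equation}
which hold on cubes for some $\alpha=\alpha(n,t,[v]_{A_t})>0$.

\emph{The upper bound.} Assume that $\cB<\infty$, and put $A=(\eps/(1-\delta))^{1/p}\cB$. Let $f\ge0$ be bounded, with median $0$ on $R$, and write $E_\lambda=\{f>\lambda\}$. Fix $\eta\in(0,1/2)$. For $\lambda>0$, consider the maximal cubes $P\in\cD$ such that $|P\cap E_{2\lambda}|>\eta|P|$. They are disjoint and cover $E_{2\lambda}$ up to a null set. Let $\cF$ consist of those for which $|P\cap E_\lambda|\le|P|/2$.

A maximal cube $P\notin\cF$ differs from $R$, because $|E_\lambda|\le1/2$. Hence $|P\cap E_{2\lambda}|\le2^n\eta|P|$, while $|P\cap E_\lambda|>|P|/2$. By \eqref{eq:Ainf}, we can choose $\eta$ so small that
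\[
v(P\cap E_{2\lambda})\le2^{-q-1}v(P\cap E_\lambda).
\]

If $P\in\cF$, then $f\le\lambda$ on at least half of $P$, and $f>2\lambda$ on a proportion at least $\eta$ of $P$. On one of these two sets $|f-c_P|\ge\lambda/2$, so $\omega(P)\ge\eta^{1/\sigma}\lambda/2$. Since $q\ge p$, Lemma \ref{lem:pack} gives
\[
\sum_{P\in\cF}v(P)\le\cB^q\Big(\sum_{P\in\cF}\Gamma(P)\Big)^{q/p}\le C\Big(\frac{Aa}\lambda\Big)^q .
\]
Altogether,
\[
(2\lambda)^qv(E_{2\lambda})\le\tfrac12\lambda^qv(E_\lambda)+C(Aa)^q .
\]
The supremum of $\lambda^qv(E_\lambda)$ is finite because $f$ is bounded, so it is at most $C(Aa)^q$. Lemma \ref{lem:trunc} now gives $\|f-c_R\|_{L^{q,p}(v)}\le CA\,a(f)$ for every $f$.

\emph{The lower bound.} Let $P\in\cD$ have center $\xi$ and side $\ell$. Choose $f$ with $0\le f\le1$ and Lipschitz constant at most $C/\ell$, equal to $1$ on the concentric cube $\frac14P$ and to $0$ outside $\frac12P$. By \eqref{eq:Ainf}, $\inf_c\|f-c\|_{L^q(v)}\ge C^{-1}v(P)^{1/q}$. It therefore suffices to prove that $a(f)^p\le C\Gamma(P)$.

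For $x\in P$,
\[
g(x)^p\le C\int_0^{\sqrt n}\min\{1,\varrho/\ell\}^p\,\varrho^{-1-\delta p}\,d\varrho\le\frac{C}{(1-\delta)\ell^{\delta p}}+C\sum_{P'\supseteq P}\ell(P')^{-\delta p}.
\]
So $\int_Pg^pw$ is controlled by the first term of \eqref{eq:Gamma} and the terms with $i=0$.

For $x\in R\setminus P$, the $i$th summand of $g(x)^p$ vanishes unless $x_j\in P_j$ for all $j\ne i$. In that case there is $P'\supseteq P$ in $\cD$ with $\ell(P')/2\le|x_i-\xi_i|_\infty<\ell(P')$, and the summand is at most $C|P_i|\,\ell(P')^{-n_i-\delta p}$. The points $x$ that correspond to a given $P'$ lie in $P_1\times\dots\times3P_i'\times\dots\times P_m$. By \eqref{eq:A1}, this rectangle has $w$-measure at most $Cw(U_i(P,P'))$. These points thus contribute at most $C|P|\,\ell(P')^{-\delta p}\fint_{U_i(P,P')}w$. Summing over $P'$ and $i$ completes the proof.
\end{proof}

\section{Proofs Part III: sharpness}\label{sec:III}

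We order the factors so that $n_*=n_1\ge\dots\ge n_m$. Let $\rho=1$ if $r=1$, and let $1<\rho<r$ otherwise. Put $\gamma_i=n_i(\rho-1)$.

\begin{lemma}\label{lem:W}
Let $W:(0,\infty)^m\to(0,\infty)$ be such that, for each $i$, $W$ is nondecreasing in $t_i$ and $t_i^{-\gamma_i}W$ is nonincreasing in $t_i$. Then $w(x)=W(|x_1|,\dots,|x_m|)$ belongs to $A_r$, and its average over $\prod_i[0,t_i)^{n_i}$ is comparable to $W(t_1,\dots,t_m)$.
\end{lemma}

\begin{proof}
Let $S=Q_1\times\dots\times Q_m\in\ccR$ and $T_i=\sup_{Q_i}|x_i|$. Almost everywhere on $S$,
\[
W(T)\prod_i(|x_i|/T_i)^{\gamma_i}\le w(x)\le W(T).
\]
If $r=1$, then $w$ is constant. Otherwise $\gamma_i/(r-1)<n_i$, so the average of $(|x_i|/T_i)^{-\gamma_i/(r-1)}$ over $Q_i$ is bounded independently of $Q_i$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
Put $b_i=(\gamma_i-\delta p)_+$ and $b_{m+1}=0$, and define
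\[
W(t)=\prod_{i=1}^mt_i^{\gamma_i}\ \prod_{j=1}^m\big(\max\{t_1,\dots,t_j\}\big)^{-(b_j-b_{j+1})}.
\]
The sequence $(b_j)$ is nonincreasing. As a function of $t_i$, $W$ is therefore continuous and piecewise a power, with exponents in $[\gamma_i-b_i,\gamma_i]\subset[0,\gamma_i]$. So Lemma \ref{lem:W} applies.

Let $P=[0,\ell)^n\subseteq P'=[0,t)^n$, and put $D_\rho=n\rho-b_1$. Then $w(P)\approx\ell^{D_\rho}$, and for $i\ge1$,
\[
|P|\fint_{U_i(P,P')}w\approx\ell^{D_\rho}(t/\ell)^{\gamma_i-b_i}\le\ell^{D_\rho}(t/\ell)^{\delta p}.
\]
Hence $\Gamma(P)\lesssim\ell^{D_\rho-\delta p}\log(2/\ell)$, with a constant independent of $\ell$. By Theorem \ref{thm:char},
\[
\cC(w)\gtrsim\ell^{\delta-\theta D_\rho}\big(\log(2/\ell)\big)^{-1/p}.
\]
We have $\theta D>\delta$ and $D_\rho\to D$ as $\rho\to r$. Choose $\rho$ with $\theta D_\rho>\delta$, and let $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
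Here the implicit constants do not depend on $\delta\ge1/2$.

Suppose that $r>p$. Let $z+\frac12$ be the first scalar coordinate of $x$. Take $w=|z|^\gamma\in A_r$ with $p-1<\gamma<r-1$, and take $f=\operatorname{sgn}z$. Then $g^p\lesssim|z|^{-\delta p}\le|z|^{-p}$, so $a(f)\lesssim1$ and $\cC(w)\gtrsim1$.

Suppose that $r\le p$ and $nr\theta<1$, so that $\beta=1/p$ for $\delta$ close to $1$. Theorem \ref{thm:char} with $w=1$ and $P=R$ gives $\cC(w)\gtrsim(1-\delta)^{1/p}$.

Suppose finally that $r\le p$ and $nr\theta\ge1$. Then \eqref{eq:range} gives
\[
\frac1{nr}\le\theta\le\frac\delta{d+\delta p}<\frac1{d+p},
\]
so $n_*(r-1)>p$. Choose $\rho<r$ with $\gamma_1>p$, and let $w=\prod_i|x_i|^{\gamma_i}$. For $P=[0,\ell)^n$, Lemma \ref{lem:W} gives $w(P)\approx\ell^{n\rho}$ and
\[
\Gamma(P)\lesssim\ell^{n\rho}\Big(\frac{\ell^{-\delta p}}{1-\delta}+\sum_{P'\supseteq P}\ell(P')^{-\delta p}\Big(\frac{\ell(P')}{\ell}\Big)^{\gamma_1}\Big)\lesssim\ell^{n\rho}\Big(\frac{\ell^{-\delta p}}{1-\delta}+\ell^{-\gamma_1}\Big).
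\]
Choose a dyadic $\ell$ with $\ell^{\gamma_1-\delta p}\approx1-\delta$. By Theorem \ref{thm:char},
\[
\cC(w)\gtrsim(1-\delta)^{\frac1p}\ell^{\delta-n\rho\theta}\approx(1-\delta)^{\frac1p-\frac{n\rho\theta-\delta}{n_*(\rho-1)-\delta p}} .
\]
If $\rho$ is close to $r$, the last exponent has a limit smaller than $b$ as $\delta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (3)]
Let $S_0=[0,\frac14)^n$ and $S_1=[\frac34,1)^n$. Put $w=1$ on $S_0\cup S_1$ and $w=1/K$ elsewhere. Then $[w]_{A_r}\le K$ and $w(R)\approx1$. Let $f$ have Lipschitz constant at most $c_n$ and be equal to $j$ on $S_j$, for $j=0,1$. Then $\inf_c\|f-c\|_{L^q(w/w(R))}\gtrsim1$ and $g^p\lesssim(1-\delta)^{-1}$.

We can take $f=j$ on the whole $\frac18$-neighborhood of $S_j$. Then $g\lesssim1$ on $S_0\cup S_1$, and $a^p\lesssim1+(K(1-\delta))^{-1}$. This settles the case $K\le(1-\delta)^{-1}$.

If $m\ge3$, let $X_j=\{x^{i,y}:x\in S_j,\ 1\le i\le m,\ y\in I_i\}$. For a point of $X_0$ and a point of $X_1$, there is a block that has been altered in neither of them. So $X_0$ and $X_1$ are at distance at least $1/2$, and we can take $f=j$ on $X_j$. Then $g=0$ on $S_0\cup S_1$, and $a^p\lesssim(K(1-\delta))^{-1}$.
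\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (4)]
Let $e=(e_1,e_2)=(1,\dots,1)$, and define
\[
\Delta_0(x)=\min\{|x_1|,|x_2|\},\qquad \Delta(x)=\Delta_0(x)+\Delta_0(e-x),\qquad f=\Delta_0/\Delta .
\]
For $0<\eta<1$, put $v_0(x)=|x_1|^{\eta-n_1}|x_2|^{\eta-n_2}$ and $v(x)=v_0(x)+v_0(e-x)$, so that $v\in A_1$. The implicit constants below may depend on $\delta$ and $\eta$.

We have $0\le f\le1$ and $|f(x)-f(y)|\le3|x-y|/\Delta(x)$. Hence $g^p\lesssim\Delta^{-\delta p}$. The function $\Delta$ vanishes only at $(e_1,0)$ and $(0,e_2)$. Near the first of these points,
\[
\Delta=|x_1-e_1|+|x_2|,\qquad v\lesssim|x_1-e_1|^{\eta-n_1}+|x_2|^{\eta-n_2},
\]
and the second point is symmetric. Since $\delta p<\min\{n_1,n_2\}$, it follows that $\int_Rg^pv<\infty$.

For small $\tau>0$, let $S_0=[0,\tau)^n$ and $S_1=e-S_0$. If $x\in S_0$ and $y\in I_1$, then
\[
f(x)\lesssim\tau,\qquad f(y,x_2)\lesssim\frac\tau{\tau+|y-e_1|}.
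\]
When $|y|\le1/2$, we therefore have $|f(x)-f(y,x_2)|\lesssim\min\{\tau,|x_1-y|\}$, and these $y$ contribute $O(\tau^{p(1-\delta)})$ to $g(x)^p$. When $|y|>1/2$, the kernel is bounded, and the contribution is
\[
\lesssim\int_{I_1}\Big(\frac{\tau}{\tau+|y-e_1|}\Big)^{1/2}dy\lesssim\tau^{1/2}.
\]
The second direction is treated in the same way, and so is $S_1$, because $f(e-x)=1-f(x)$. Thus $g^p\lesssim\tau^\alpha$ on $S_0\cup S_1$, where $\alpha=\min\{p(1-\delta),\frac12\}$ does not depend on $\eta$.

For large $K$, take $\tau=K^{-1/\alpha}$ and $w=(\chi_{S_0\cup S_1}+K^{-1})v$. Then $[w]_{A_r}\le[w]_{A_1}\lesssim K$ and $\int_Rg^pw\lesssim K^{-1}$. Since $f\le\frac14$ on $S_0$ and $f\ge\frac34$ on $S_1$, we also have $\inf_c\int_R|f-c|^pw\gtrsim\tau^{2\eta}$. As $q\ge p$, this gives $\cC(w)^p\gtrsim K^{1-2\eta/\alpha}$. Choose $\eta$ with $1-2\eta/\alpha>bp$, and let $K\to\infty$.
\end{proof}

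\appendix

\section{The truncation method}\label{sec:trunc}

The following is Maz'ya's truncation argument \cite{Ma}; see \cite{DIV} for fractional seminorms.

\begin{lemma}\label{lem:trunc}
Let $\mu$ be a measure on $R$. Suppose that $\sup_{\lambda>0}\lambda\,\mu(\{u>\lambda\})^{1/q}\le A\,a(u)$ for every bounded $u\ge0$ that has median $0$ on $R$ and satisfies $a(u)<\infty$. Then, whenever $a(f)<\infty$ and $c_R$ is a median of $f$,
\[
\|f-c_R\|_{L^{q,p}(\mu)}\le C_pA\,a(f).
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, let $u_k^\pm=\min\{(\pm(f-c_R)-2^k)_+,\,2^k\}$. These functions are bounded and nonnegative, and each vanishes on at least half of $R$. Moreover,
\[
\sum_{k,\pm}|u_k^\pm(x)-u_k^\pm(y)|=|f(x)-f(y)|,
\]
so $\sum_{k,\pm}a(u_k^\pm)^p\le a(f)^p$. Since $\{\pm(f-c_R)>2^{k+1}\}\subset\{u_k^\pm>2^{k-1}\}$ and $p\le q$,
\[
\|f-c_R\|_{L^{q,p}(\mu)}^p\le C_p\sum_{k,\pm}2^{kp}\mu(\{u_k^\pm>2^{k-1}\})^{p/q}\le C_pA^p\,a(f)^p.\qedhere
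\]
\end{proof}

\end{document}
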